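# Risk Estimation and Mean-Field Dynamics of Proximal SGD Beyond Gaussian Designs: A Necessary and Sufficient Condition

Claude

*Autonomous unpublished manuscript*

## Abstract

Tan and Bellec (2024) estimate the generalization error of proximal SGD iterates by correcting the training residuals. They assume Gaussian features and ask whether their result is universal. We determine exactly when it is. Among designs with bounded normalized operator norm and bounded fourth moments, the correction is valid for all Lipschitz schemes if and only if quadratic forms of a feature vector concentrate. This is the condition behind the Marchenko–Pastur law. For irregular update maps, the Jacobians must be evaluated along a slightly perturbed run.

The same condition is necessary and sufficient for a dynamical mean-field description of the trajectory of general first-order methods. No independence between coordinates, model for the response, or smoothness or separability of the update map is required. The mean-field limit generally differs from the Gaussian one, although the risk estimate keeps the same form.

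## 1 Introduction

Let $(x_i,y_i)_{i\in[n]}$ be i.i.d. observations with $x_i\in\mathbb R^p$, where $p$ is comparable to $n$. Let $X$ have rows $x_i^\top$ and set $\Sigma=\mathbb E[x_ix_i^\top]$. Our leading example is the linear model
$$y=Xb^*+\varepsilon \tag{1}$$
with possibly heavy-tailed noise, fitted by proximal stochastic gradient descent (SGD):
$$b^{t+1}=\phi_t\Big(b^t+\frac{\eta_t}{|I_t|}X^\top S_t\,\psi(y-Xb^t)\Big). \tag{2}$$
Here $\psi$ is the derivative of a robust loss, $\phi_t$ is a proximal map, and the diagonal matrix $S_t$ selects the batch $I_t$. Tan and Bellec (2024) construct computable weights for which
$$r_t:=\|\Sigma^{1/2}(b^t-b^*)\|^2+\frac{\|\varepsilon\|^2}{n}\approx\frac1n\Big\|y-Xb^t+\sum_{s<t}(\text{weight})_{t,s}\,S_s\psi(y-Xb^s)\Big\|^2. \tag{3}$$
Their proof integrates by parts with respect to a Gaussian $X$. The first open question in their paper is whether (3) holds for other designs.

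The usual route to universality compares the algorithm with its Gaussian counterpart. This cannot work in general here, because the limit of $r_t$ depends on more than $\Sigma$ (Example 4.2). We instead show that everything is governed by one condition on a feature vector $x$:
$$\sup_{\|A\|_{\rm op}\le1}\ \frac1n\,\mathbb E\big|x^\top Ax-\operatorname{Tr}(\Sigma A)\big|\longrightarrow0 . \tag{4}$$

The results are as follows.

1. Under (4), a correction of the form (3) recovers the leave-one-out predictions of any Lipschitz first-order method. This holds for any joint law of features and response (Theorem 3.5).
2. Under (4), the whole trajectory follows an explicit mean-field process (Theorem 3.6).
3. Under (4), both estimators of Tan and Bellec are consistent, including the one that does not use $\Sigma$ (Theorem 3.7). They need no modification for pseudo-Huber GD, SGD and Lasso-penalized proximal SGD. For general Lipschitz maps, their Jacobians are computed along a slightly perturbed run.
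4. If (4) fails, these conclusions fail at the second iterate of some scheme (Theorem 3.8).

### 1.1 Related literature

Risk estimates along a trajectory were derived for Gaussian designs by Bellec and Tan (2024) and Tan and Bellec (2024). Tan and Bellec (2026) treat primal–dual methods and prove universality for square-root ridge. Han and Xu (2024) give an estimate of the same form for single-index models, with separable penalties and independent sub-Gaussian entries of equal variance. Patil, Wu and Tibshirani (2024) analyze leave-one-out cross-validation for least-squares gradient descent. Bellec (2025) relates mean-field corrections to leave-one-out predictions for convex minimizers under Gaussian designs.

Mean-field limits of first-order methods are known for Gaussian matrices, including with non-separable maps (Berthier, Montanari and Nguyen, 2020; Gerbelot et al., 2024). They are also known for independent entries with separable maps (Celentano, Cheng and Montanari, 2021; Han, 2024). Dandi et al. (2026) give a rigorous cavity derivation. Lovig, Wang and Fan (2025) allow non-separable maps that satisfy an additional approximation condition, still with independent entries. Other matrix ensembles are treated by Wang, Zhong and Fan (2024) and Gorini et al. (2026). For rows with dependent coordinates, the closest results concern minimizers (Montanari and Saeed, 2022; Zhang et al., 2026). We know of no earlier mean-field theorem for trajectories under (4), and no matching converse.

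Condition (4) comes from random matrix theory (Bai and Zhou, 2008). Yaskov (2016) showed that, for isotropic vectors, concentration of quadratic forms characterizes the Marchenko–Pastur law for the vector and its projections.

Our proofs borrow several ideas:

- Leave-one-out analysis follows the cavity method, as in El Karoui (2018).
- Bounding bias by mutual information is due to Russo and Zou (2016) and Xu and Raginsky (2017). It was applied to noisy iterations by Pensia, Jog and Loh (2018), and to single observations by Bu, Zou and Veeravalli (2020).
- Estimating a divergence by a random finite difference appears in Ramani, Blu and Unser (2008).

The new step is to apply the information bound to quadratic forms in the Jacobian of the algorithm. The information per observation does not vanish in our regime, so the bound is too weak to control the generalization gap. It is strong enough to control these quadratic forms.

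## 2 Problem setup

### 2.1 First-order methods

We use a form of the general first-order methods of Celentano, Montanari and Wu (2020). From a deterministic $b^1$, for $t=1,\dots,T$, let
$$f_i^t=\Psi_{t,i}(x_i^\top b^1,\dots,x_i^\top b^t;\,y_i),\qquad g^t=\frac1n\sum_{i=1}^n x_if_i^t,\qquad b^{t+1}=\Phi_t(g^1,\dots,g^t). \tag{5}$$
The scalar maps $\Psi_{t,i}$ and the $\mathbb R^p$-valued maps $\Phi_t$ are deterministic. Batches drawn independently of the data are handled by conditioning on them. The maps and the law of $(x,y)$ may depend on $n$.

**Example 2.1 (Proximal SGD).** Let $\alpha_{t,i}=n\eta_t1\{i\in I_t\}/|I_t|$. Then (2) is (5) with
$$f_i^t=\alpha_{t,i}\,\psi(y_i-x_i^\top b^t),\qquad b^{t+1}=\phi_t(b^t+g^t).$$

**Example 2.2 (Methods with memory).** Momentum methods and the Chambolle–Pock algorithm for least absolute deviations have the form (5). Classification losses and non-convex losses are also allowed.

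For a test loss $\ell$, the risk of a vector $b$ is $R(b)=\mathbb E\,\ell(x^\top b,y)$, where $(x,y)$ is a new observation.

### 2.2 Perturbed and leave-one-out runs

For $\zeta=(\zeta_1,\dots,\zeta_T)\in(\mathbb R^p)^T$, the *perturbed run* feeds $\gamma^s=g^s+\zeta_s$ to the maps $\Phi_t$ in place of $g^s$. Its quantities are written $b^t(\zeta)$, $f_i^t(\zeta)$, $g^t(\zeta)$ and $\gamma^t(\zeta)$. We write $\partial_s$ for the Jacobian with respect to $\zeta_s$.

A subscript $-S$ denotes the run in which $f_i^t$ is set to zero for all $i\in S$ and all $t$. Thus $x_i^\top b^t_{-i}$ is a leave-one-out prediction.

The *jittered run* at level $\sigma\in(0,1]$ takes $\zeta=h$, where
$$h=\sigma G/\sqrt n$$
and $G=(G_1,\dots,G_T)$ is standard Gaussian and independent of the data. Expectation over $G$ alone is written $\mathbb E_G$.

## 3 Main results

The constants $\kappa,\delta\ge1$ do not depend on $n$. Let $\Omega_S$ be the event that the rows outside $S$ form a matrix with squared operator norm at most $\kappa n$. Write $\Omega=\Omega_\emptyset$, so that $\Omega\subset\Omega_S$.

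**Assumption 3.1.** $\|\Sigma\|_{\rm op}\le\kappa$, $p\le\kappa n$, and $\mathbb P(\Omega)\to1$.

**Assumption 3.2.** The maps $\Psi_{t,i}(\cdot;y)$ and $\Phi_t$ are $\delta$-Lipschitz for the sum of the norms of their $t$ arguments. The quantities $|\Psi_{t,i}|$, $\|\Phi_t(0)\|$ and $\|b^1\|$ are at most $\delta$.

**Assumption 3.3.** Condition (4) holds.

The last assumption is used only for the estimators in (3).

**Assumption 3.4.** Model (1) holds with $\|b^*\|\le\delta$, $\mathbb Ex=0$ and $\sup_{\|v\|=1}\mathbb E(x^\top v)^4\le\kappa$. The noise is independent of $X$ and has a fixed law with a finite first moment. The algorithm is (2), where:

- $b^1=0$ and $\psi$ is a fixed bounded 1-Lipschitz function;
- each $\phi_t$ is 1-Lipschitz with $\phi_t(0)=0$;
- the step sizes are bounded, and $|I_t|\ge c_0n$ for a constant $c_0>0$.

Let $L\ge1$ be such that, on $\Omega_S$ and for all $|S|\le2$,
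$$\|b^t_{-S}(\zeta)-b^t_{-S}(\zeta')\|\le L\sum_s\|\zeta_s-\zeta_s'\|. \tag{6}$$
On $\Omega_S$, the gradient $g^t_{-S}$ is a $\kappa\delta$-Lipschitz function of the past iterates. By induction, (6) always holds with $L=L(T,\kappa,\delta)$.

### 3.1 Intuition

Observation $i$ affects the run only by adding $u_{i,s}=x_if_i^s/n$ to the gradients. Hence $b^t=b^t_{-i}(u_i)$, and formally
$$x_i^\top b^t-x_i^\top b^t_{-i}=\sum_{s<t}f_i^s\int_0^1\frac{x_i^\top\,\partial_sb^t_{-i}(\theta u_i)\,x_i}{n}\,d\theta .$$
If the Jacobian were independent of $x_i$, condition (4) would replace each quadratic form by a trace, which gives (3). But the Jacobian is evaluated at a point that reveals $x_i$, and the Jacobian of a Lipschitz map has no continuity.

Now add the jitter $h$. It moves the iterates by only $O(\sigma)$. The shift $u_i$ has norm $O(n^{-1/2})$, which is $O(1/\sigma)$ standard deviations of $h$ in one direction. So the Jacobian at $h+\theta u_i$ carries $O(\sigma^{-2})$ nats of information about $x_i$, whatever the dimension. A bounded amount of information cannot destroy concentration, and the replacement by a trace becomes valid.

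### 3.2 Formal notation

**Concentration modulus.** Define
$$Q_A(x)=\frac{|x^\top Ax-\operatorname{Tr}(\Sigma A)|}{n}\,1\{\|x\|^2\le\kappa n\},\qquad \omega_n(K)=\inf_{\lambda>0}\frac{K+\log\sup_{\|A\|_{\rm op}\le1}\mathbb Ee^{\lambda Q_A(x)}}{\lambda}.$$
Since $Q_A\le2\kappa^2$, condition (4) implies $\omega_n(K)\to0$ for every fixed $K$.

**Weights.** For $s<t$, let
$$w_{t,s}=\frac1n\mathbb E_G\operatorname{Tr}\big(\Sigma\,\partial_sb^t(h)\big),\qquad \hat w_{t,s}=\frac{\langle\Sigma G_s,\ b^t(h)-b^t\rangle}{\sigma\sqrt n}.$$
All the $\hat w_{t,s}$ are obtained from one extra run, without derivatives.

**The estimators of Tan and Bellec.** In Example 2.1, let $D_t=\operatorname{diag}(\psi'(y-Xb^t))$, and let $\tilde D_t$ be the Jacobian of $\phi_t$ at its argument. Where a derivative does not exist, use any fixed measurable choice of norm at most 1. Set
$$P_t=\tilde D_t\big(I_p-X^\top\operatorname{diag}(\alpha_t)D_tX/n\big),\qquad J_{t,s}=P_{t-1}\cdots P_{s+1}\tilde D_s\quad(s<t),$$
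and $J_{t,s}=0$ for $s\ge t$. Define three $T\times T$ matrices by
$$\mathsf W_{t,s}=\frac{\operatorname{Tr}(\Sigma J_{t,s})}{n},\qquad \mathsf A_{t,s}=\frac{\operatorname{Tr}(D_tXJ_{t,s}X^\top)}{n},$$
$$\mathsf K_{t,s}=1_{t=s}\operatorname{Tr}D_t-\frac{\operatorname{Tr}\big(D_tXJ_{t,s}X^\top\operatorname{diag}(\alpha_s)D_s\big)}{n}.$$
Their two estimators, with the step sizes absorbed into $f^s$, are
$$\hat r_t=\frac1n\Big\|y-Xb^t+\sum_{s<t}\mathsf W_{t,s}f^s\Big\|^2,\qquad \tilde r_t=\frac1n\Big\|y-Xb^t+\sum_{s<t}(\mathsf K^{-1}\mathsf A)_{t,s}f^s\Big\|^2 .$$
We write $\hat r_t^\sigma$ and $\tilde r_t^\sigma$ when the Jacobians are replaced by those of the jittered run, $D_s(h)$ and $\tilde D_s(h)$. The residuals and the vectors $f^s$ remain those of the original run.

**The mean-field process.** Fix $\sigma$ and let $\beta^1=b^1$. For $v=(v^1,\dots,v^t)$, write $x^\top v=(x^\top v^1,\dots,x^\top v^t)$. For $t=1,\dots,T$, define the following in order.

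1. For $a\in\mathbb R^t$, let
$$\bar f_i^t(a;y)=\Psi_{t,i}(z^1,\dots,z^t;y),\qquad z^s=a^s+\sum_{r<s}\bar w_{s,r}\bar f_i^r(a;y).$$
2. With $(x,y)$ independent of $\beta=(\beta^1,\dots,\beta^t)$, let
$$m_t(v)=\frac1n\sum_i\mathbb E\big[x\,\bar f_i^t(x^\top v;y)\big],\qquad \Lambda_{t,s}=\Lambda_{s,t}=\frac1n\sum_i\mathbb E\big[\bar f_i^t(x^\top\beta;y)\,\bar f_i^s(x^\top\beta;y)\big].$$
3. Let $\xi^1,\dots,\xi^t$ be centered and jointly Gaussian, with
$$\mathbb E[\xi^s(\xi^r)^\top]=(\Lambda_{s,r}\Sigma+\sigma^21_{s=r}I_p)/n .$$
4. Let
$$\beta^{t+1}=\Phi_t\big(m_1(\beta)+\xi^1,\dots,m_t(\beta)+\xi^t\big),\qquad \bar w_{t+1,s}=\frac1n\mathbb E\operatorname{Tr}\Big(\Sigma\frac{\partial\beta^{t+1}}{\partial\xi^s}\Big).$$

The sample does not enter this process. By Cauchy–Schwarz and $\|\Sigma\|_{\rm op}\le\kappa$, the map $m_t$ is bounded and Lipschitz. By induction, $\bar w$ and $\Lambda$ are bounded and $\beta^t$ is a Lipschitz function of $\xi$. All these bounds depend only on $(T,\kappa,\delta)$.

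### 3.3 Main results: the universality class

**Theorem 3.5 (Proved in Appendix B.1).** *Let Assumptions 3.1 and 3.2 hold. For a constant $C=C(\kappa,\delta)$, set*
$$\Delta=C\Big[L^2T^3\sigma+LT\,\omega_n\Big(\frac{\kappa\delta^2T}{\sigma^2}\Big)+\frac{LT^2}{\sigma\sqrt n}\Big].$$
*For $t\le T$, let $\hat z_i^t=x_i^\top b^t-\sum_{s<t}\hat w_{t,s}f_i^s$. Then*
$$\mathbb E\Big[1_\Omega\,\frac1n\sum_{i=1}^n\big|\hat z_i^t-x_i^\top b^t_{-i}\big|\Big]\le\Delta. \tag{7}$$
*If $\ell(\cdot,y)$ is 1-Lipschitz and $|\ell(0,y)|\le1$, then*
$$\mathbb E\Big[1_\Omega\,\Big|\frac1n\sum_{i=1}^n\ell(\hat z_i^t,y_i)-R(b^t)\Big|\Big]\le\Delta+CT\sqrt{\mathbb P(\Omega^c)}. \tag{8}$$
*Both bounds also hold with $w$ in place of $\hat w$.*

For fixed $T$, condition (4) gives $\limsup_n\Delta=O(\sigma)$. The estimate is therefore consistent if $\sigma\to0$ slowly enough.

**Theorem 3.6 (Proved in Appendix B.2).** *Let Assumptions 3.1–3.3 hold, and fix $T$ and $\sigma$. The jittered run and the mean-field process can be coupled so that*
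$$\max_{t\le T}\Big(\|b^t(h)-\beta^t\|+\|\gamma^t(h)-m_t(\beta)-\xi^t\|\Big)\to^P0 .$$
*Consequently, for $\ell$ as in Theorem 3.5 and a constant $C=C(T,\kappa,\delta)$, the original run satisfies*
$$\|b^t-\beta^t\|+|R(b^t)-\mathbb E R(\beta^t)|\le C\sigma+o_P(1).$$

The level $\sigma$ can be arbitrarily small. It makes $\bar w$ well defined without smoothness of $\Phi_t$ or invertibility of $\Lambda$.

For Gaussian $x$ in model (1), integration by parts turns $m_t(\beta)$ into a linear combination of $\Sigma b^*,\Sigma\beta^1,\dots,\Sigma\beta^t$. This is the classical memory kernel. For other designs, the drift $m_t$ retains the true law of the data, while the fluctuation $\xi$ remains Gaussian.

**Theorem 3.7 (Proved in Appendix B.3).** *Let Assumptions 3.1, 3.3 and 3.4 hold, and fix $t\le T$. For statements on $\tilde r_t$ and $\tilde r_t^\sigma$, assume also that $\psi'$ is continuous and positive.*

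*(i) For every $\epsilon>0$,*
$$\lim_{\sigma\to0}\limsup_{n\to\infty}\mathbb P(|\hat r_t^\sigma-r_t|>\epsilon)=0,$$
*and the same holds for $\tilde r_t^\sigma$.*

*(ii) The unmodified estimators satisfy $\hat r_t-r_t\to^P0$ and $\tilde r_t-r_t\to^P0$, provided that*
$$\lim_{\sigma\to0}\limsup_{n\to\infty}\ \frac1n\sum_{s\le T}\mathbb E\Big[1_\Omega\big(\|D_s(h)-D_s\|_{\rm F}^2+\|\tilde D_s(h)-\tilde D_s\|_{\rm F}^2\big)\Big]=0. \tag{9}$$

*(iii) For the pseudo-Huber loss, (9) holds in each of the following cases.*

- *Every $\phi_s$ is the identity.*
- *Every $\phi_s$ is soft-thresholding, $\Sigma\succeq c_0I_p$, $\eta_s\ge c_0$, the noise is not constant, and each batch contains at least $c_0n$ indices that belong to no other batch.*

For independent uniform batches containing a fixed fraction $q\in(0,1)$ of the sample, the last requirement holds with probability tending to one if $c_0$ is small. Some condition such as (9) is needed to omit the jitter, even for Rademacher designs (Example 4.3).

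**Theorem 3.8 (Proved in Appendix B.4).** *Let Assumption 3.1 hold, with $\mathbb Ex=0$ and $\sup_{\|v\|=1}\mathbb E(x^\top v)^4\le\kappa$. Suppose that (4) fails. Let the $y_i$ be independent random signs, independent of $X$. Then the following hold along a subsequence.*

*(i) There are $c>0$ and a pseudo-Huber scheme satisfying Assumption 3.4 such that each of $\hat r_2$, $\tilde r_2$, $\hat r_2^\sigma$ and $\tilde r_2^\sigma$ exceeds $r_2+c$ with probability tending to one.*

*(ii) There is a scheme satisfying Assumption 3.2, with $T=2$, for which the coupling of Theorem 3.6 does not exist for any sufficiently small $\sigma$.*

**Remark 3.9 (Long horizons).** In (2), suppose that $\psi$ is nondecreasing and $\eta_t\le2|I_t|/(\kappa n)$. Every update is then nonexpansive on $\Omega_S$, so $L=1$.

Suppose also that $\mathbb P(Q_A>u)\le2e^{-cnu^2}$ for all $u>0$ and $\|A\|_{\rm op}\le1$. Then $\omega_n(K)\le C\sqrt{(1+K)/n}$. Taking $\sigma=T^{-1/2}n^{-1/4}$ gives $\Delta\le CT^{5/2}n^{-1/4}$. For the designs of Example 4.1(b), Theorem 3.5 thus allows $T=o(n^{1/10})$. The bounds of Tan and Bellec (2024) allow $T$ of order $\log n/\log\log n$, with a faster rate for fixed $T$.

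## 4 Examples

**Example 4.1 (Designs).** If $\|\Sigma\|_{\rm op}$ and $p/n$ are bounded, Assumptions 3.1 and 3.3 hold for the following designs.

- (a) $x=\Sigma^{1/2}z$, where $z$ has i.i.d. standardized entries from a fixed law with a finite fourth moment. The norm bound is due to Yin, Bai and Krishnaiah (1988).
- (b) Centered images of a standard Gaussian vector under maps with a bounded Lipschitz constant, such as random features. These satisfy the tail bound in Remark 3.9 (Adamczak, 2015), and $\mathbb P(\Omega^c)$ is exponentially small.
- (c) Centered log-concave vectors (Pajor and Pastur, 2009; Adamczak et al., 2010).

In contrast, (4) fails for $x=\tau z$ when $p\asymp n$, $z$ is standard Gaussian, and $\tau>0$ is an independent bounded scale with a fixed non-degenerate law.

**Example 4.2 (The risk is not universal).** In Example 4.1(a), take $\Sigma=I_p$, $p=n$, $b^*=e_1$ and no noise. One full-batch gradient step of size 1 gives
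$$r_2\to^P\big(1-\mathbb E[z_1\psi(z_1)]\big)^2+\mathbb E\psi(z_1)^2 .$$
This limit depends on the law of $z_1$.

**Example 4.3 (Exact Jacobians can fail).** Let $X$ be an $n\times n$ Rademacher matrix, let $b^*=0$, and let the noise consist of random signs. Take one full-batch step of size 1, with $\psi$ odd and $a=\psi(1)>0$. The coordinates of $g^1$ lie in $(a/n)\mathbb Z$. Let $\phi_1$ act coordinatewise by
$$v\mapsto\frac{a}{2\pi n}\sin(2\pi nv/a).$$
This map is 1-Lipschitz and gives $b^2=0$ and $\tilde D_1=I_p$. Hence $r_2=1$, whereas $\hat r_2=\tilde r_2=(1+a)^2$.

## 5 Discussion

Concentration of quadratic forms determines when a Lipschitz first-order method admits a leave-one-out correction with weights common to all observations. It also determines when the gradients decompose into a population drift and Gaussian noise as in Theorem 3.6. Neither property requires the projections of $x$ to be approximately Gaussian.

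Our results assume bounded $\Psi$ and an operator norm bound. Theorems 3.6 and 3.7 concern fixed $T$. We have not verified (9) for the Huber loss or for full-batch soft-thresholding, so those cases are covered through the jittered estimators.

Two questions remain. The first is whether the rate $n^{-1/4}$ in Remark 3.9 can be improved for general Lipschitz maps. The second is whether observation-specific weights give an equally general theory when (4) fails.

---

# Supplementary Material

## A Auxiliary results

### A.1 Basic identities

On $\Omega_S$, we have $\|x_j\|^2\le\kappa n$ for $j\notin S$. We also have $\|g^t_{-S}(\zeta)\|\le\delta\sqrt\kappa$, and hence $\|b^t_{-S}\|\le CT$.

Let $u_i(\zeta)=(x_if_i^s(\zeta)/n)_{s\le T}$. Induction on $t$ gives
$$b^t(\zeta)=b^t_{-i}\big(\zeta+u_i(\zeta)\big),\qquad \gamma^t(\zeta)=\gamma^t_{-i}\big(\zeta+u_i(\zeta)\big). \tag{10}$$
The $s$-th block of $u_i(\zeta)$ depends on $\zeta$ only through $\zeta_1,\dots,\zeta_{s-1}$. On $\Omega$, its norm is at most $\delta\sqrt{\kappa/n}$.

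The same identity applies to a run that already omits $S$. Thus, for $|S|\le1$ and on $\Omega_S$,
$$\|b^t_{-S}(\zeta)-b^t_{-(S\cup j)}(\zeta)\|\le CLT/\sqrt n. \tag{11}$$
For fixed $T$, the vectors $\gamma^t$ also satisfy (6) and (11), with larger constants.

For a Lipschitz map $V$ and a matrix $M$, both independent of $G$, Gaussian integration by parts gives
$$\frac1n\mathbb E_G\operatorname{Tr}\big(M\,\partial_sV(h)\big)=\frac{\mathbb E_G\langle G_s,MV(h)\rangle}{\sigma\sqrt n}. \tag{12}$$

Besides the Gaussian Poincaré inequality, we use three published facts.

- **Second-order Stein inequality** (Bellec and Zhang, 2021). For standard Gaussian $Z$ and a Lipschitz vector field $F$,
$$\mathbb E\big(\langle Z,F\rangle-\operatorname{div}F\big)^2\le\mathbb E\|F\|^2+\mathbb E\|\nabla F\|_{\rm F}^2.$$
- **Regularization** (Lasry and Lions, 1986). A bounded 1-Lipschitz function on a Euclidean space is uniformly within $\epsilon$ of a 1-Lipschitz function whose gradient is $(C/\epsilon)$-Lipschitz. The constant $C$ does not depend on the dimension.
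- **Chain rule** (Ziemer, 1989, Theorem 2.1.11). If $\psi:\mathbb R\to\mathbb R$ and $r:\mathbb R^d\to\mathbb R$ are Lipschitz, then $\nabla(\psi\circ r)=\psi'(r)\nabla r$ almost everywhere, for any bounded Borel version of $\psi'$.

### A.2 Decoupling of quadratic forms

**Lemma A.1.** *Let $\mathcal F$ be a sigma-field independent of $G$. Let a feature vector $x$ and a random element $U$ be $\mathcal F$-measurable and independent of each other. Let $v_s$ be measurable with respect to $(\mathcal F,G_1,\dots,G_{s-1})$, with $\sum_s\|v_s\|^2\le2K$. If $A=A(U,G+v)$ has operator norm at most 1, then*
$$\mathbb E\,Q_A(x)\le\omega_n(K).$$

*Proof.* Let $Y=G+v$. Given $\mathcal F$, the map $G\mapsto Y$ is a triangular bijection. So the law of $Y_s$ given $(\mathcal F,Y_1,\dots,Y_{s-1})$ is $N(v_s,I_p)$.

By the chain rule for relative entropy, the law of $Y$ given $\mathcal F$ has relative entropy at most $K$ with respect to the law of $G$. By convexity, the law of $(x,U,Y)$ has relative entropy at most $K$ with respect to that of $(x,U,G)$. The Donsker–Varadhan inequality gives
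$$\lambda\,\mathbb E\,Q_{A(U,Y)}(x)\le K+\log\mathbb E\exp\big(\lambda Q_{A(U,G)}(x)\big).$$
The matrix on the right is independent of $x$. Optimizing over $\lambda$ proves the claim. ∎

We apply this lemma with $x=x_i$, with $U$ the other observations, and with $v$ equal to $1_\Omega\sqrt n/\sigma$ times a shift of the form $u_i$. The matrix $A$ is set to zero outside $\Omega_{\{i\}}$. One may then take $K=\kappa\delta^2T/\sigma^2$.

**Lemma A.2.** *Let Assumptions 3.1–3.3 hold and fix $T$. Let $A$ be a deterministic matrix-valued function of $\gamma=(\gamma^s)_{s\le T}$ with*
$$\|A\|_{\rm op}\le C,\qquad \|A(\gamma)-A(\gamma')\|_{\rm F}\le C\sqrt n\,\|\gamma-\gamma'\|.$$
*Then, uniformly over deterministic $\zeta$,*
$$\mathbb E\Big[1_\Omega\frac1{n^2}\sum_i\big\|\big(A(\gamma(\zeta))-A(\gamma_{-i}(\zeta))\big)x_i\big\|^2\Big]\to0 .$$

*Proof.* Let $h$ be a jitter of level $\tau$. Write the matrix difference as $B+B_i$, where
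$$B=A(\gamma(\zeta))-A(\gamma(\zeta+h)),\qquad B_i=A(\gamma(\zeta+h))-A(\gamma_{-i}(\zeta)).$$
On $\Omega$,
$$\frac1{n^2}\sum_i\|Bx_i\|^2\le\frac\kappa n\|B\|_{\rm F}^2\le C\|h\|^2 .$$

By (10), $B_i$ is a function of the other observations and of $h+u_i(\zeta+h)$. Lemma A.1, applied to a multiple of $B_i^\top B_i$, gives
$$\mathbb E\Big[1_\Omega\frac{\|B_ix_i\|^2}n\Big]\le\mathbb E\Big[1_\Omega\frac{\operatorname{Tr}(\Sigma B_i^\top B_i)}n\Big]+C\omega_n(C/\tau^2)\le C\Big(\tau^2+\frac1n+\omega_n(C/\tau^2)\Big).$$
Let $n\to\infty$ and then $\tau\to0$. ∎

### A.3 Leave-one-out averages and Gaussian smoothing

The next lemma is a version of the classical variance argument of Rogers and Wagner (1978).

**Lemma A.3.** *For $|S|\le2$, let $V_{-S}\in(\mathbb R^p)^k$ be a function of the observations outside $S$ and of independent auxiliary randomness. Write $V=V_{-\emptyset}$. Assume that*
$$\mathbb E\|V_{-S}\|^2\le B^2,\qquad \mathbb E\|V_{-S}-V_{-(S\cup j)}\|^2\le\nu^2\quad(|S|\le1).$$
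*Let $\ell_i(\cdot,y)$ be 1-Lipschitz with $|\ell_i(0,y)|\le B$, and set $R_i(v)=\mathbb E\,\ell_i(x^\top v,y)$. Then*
$$\mathbb E\Big|\frac1n\sum_i\big[\ell_i(x_i^\top V_{-i},y_i)-R_i(V)\big]\Big|\le C(\kappa)\Big(\nu+\frac B{\sqrt n}\Big).$$

*Proof.* Let $Y_i=\ell_i(x_i^\top V_{-i},y_i)-R_i(V_{-i})$. Define $Y_{ij}$ in the same way with $V_{-\{i,j\}}$ in place of $V_{-i}$. Both have mean zero given everything except observation $i$, and $Y_{ij}$ does not depend on observation $j$. Hence, for $i\ne j$,
$$\mathbb E[Y_iY_j]=\mathbb E[(Y_i-Y_{ij})(Y_j-Y_{ji})]\le\kappa\nu^2 .$$
The claim follows because $\mathbb EY_i^2\le CB^2$ and $\mathbb E|R_i(V_{-i})-R_i(V)|\le\sqrt\kappa\,\nu$. ∎

We call such a family *stable* if $B$ stays bounded and $\nu\to0$.

**Lemma A.4.** *Let $\varphi:\mathbb R^d\to\mathbb R^p$ be 1-Lipschitz and set $\varphi_\tau(v)=\mathbb E\varphi(v+\tau Z)$, with $Z$ standard Gaussian. Then*
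$$\|\nabla\varphi_\tau(v)-\nabla\varphi_\tau(v')\|_{\rm F}\le\|v-v'\|/\tau.$$

*Proof.* The difference equals $\tau^{-1}\mathbb E[(\varphi(v+\tau Z)-\varphi(v'+\tau Z))Z^\top]$. Apply Bessel's inequality to the orthonormal variables $Z_1,\dots,Z_d$. ∎

## B Proof of main results

### B.1 Proof of Theorem 3.5

Measure an error $(e_i)_{i\in[n]}$ by $\mathbb E[1_\Omega n^{-1}\sum_i|e_i|]$. Write $u_i=u_i(0)$, which does not depend on $G$.

**Step 1: adding the jitter.** On $\Omega$, (6) gives $\mathbb E_G\|b^s(h)-b^s\|\le CLT\sigma$. Also $n^{-1}\sum_i|x_i^\top v|\le\sqrt\kappa\|v\|$ for every $v$. Therefore
$$\frac1n\sum_i\mathbb E_G|x_i^\top(b^t(h)-b^t)|\le CLT\sigma,\qquad \frac1n\sum_i\mathbb E_G|f_i^s(h)-f_i^s|\le CLT^2\sigma .$$
By (10) and (6),
$$\big|x_i^\top b^t(h)-x_i^\top b^t_{-i}(h+u_i)\big|\le\kappa L\sum_s|f_i^s(h)-f_i^s|.$$
Since $x_i$ is independent of the run that omits it,
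$$\mathbb E\big[1_{\Omega_{\{i\}}}|x_i^\top(b^t_{-i}(h)-b^t_{-i})|\big]\le CLT\sigma.$$
Thus, up to an error $CL^2T^3\sigma$, the difference $x_i^\top(b^t-b^t_{-i})$ equals
$$\mathbb E_G\,x_i^\top\big[b^t_{-i}(h+u_i)-b^t_{-i}(h)\big]=\sum_{s<t}f_i^s\int_0^1\mathbb E_G\frac{x_i^\top\,\partial_sb^t_{-i}(h+\theta u_i)\,x_i}{n}\,d\theta. \tag{13}$$
This identity holds because the Gaussian convolution of a Lipschitz map is smooth. Its derivative is the convolution of the almost-everywhere derivative.

**Step 2: replacing quadratic forms by traces.** Each Jacobian in (13) has operator norm at most $L$. It is a function of the other observations and of $h+\theta u_i$. By Lemma A.1, replacing each quadratic form by the corresponding trace causes an error at most $\delta TL\,\omega_n(\kappa\delta^2T/\sigma^2)$.

**Step 3: identifying the traces.** On $\Omega$, (10) gives $\|b^t_{-i}(h+\theta u_i)-b^t(h)\|\le CLT/\sqrt n$. By (12),
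$$\Big|\frac1n\mathbb E_G\operatorname{Tr}\big(\Sigma\,\partial_sb^t_{-i}(h+\theta u_i)\big)-w_{t,s}\Big|\le\frac{CLT}{\sigma\sqrt n}.$$
Summing over $s$ proves (7) with the weights $w$.

By (12), $\mathbb E_G\hat w_{t,s}=w_{t,s}$. On $\Omega$, the gradient of $\hat w_{t,s}$ with respect to $G$ has norm at most
$$\frac{\kappa\|b^t(h)-b^t\|}{\sigma\sqrt n}+\frac{\kappa L\sqrt T\,\|G_s\|}{n}.$$
The Poincaré inequality gives
$$\mathbb E_G|\hat w_{t,s}-w_{t,s}|\le CLT/\sqrt n, \tag{14}$$
which proves (7) with $\hat w$.

**Step 4: the risk.** Apply Lemma A.3 to $V_{-S}=1_{\Omega_S}b^t_{-S}$. By (11), we may take $B=CT$ and $\nu=CLT/\sqrt n+CT\sqrt{\mathbb P(\Omega^c)}$. Together with (7), this gives (8). ∎

The proof of (7) did not use the bound on $\|\Phi_t(0)\|$. This lets us remove the $O(\sigma)$ error for the jittered run.

**Lemma B.1.** *Under Assumptions 3.1–3.3, for fixed $T$ and $\sigma$,*
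$$\mathbb E\Big[1_\Omega\frac1n\sum_i\Big|x_i^\top b^t(h)-\sum_{s<t}w_{t,s}f_i^s(h)-x_i^\top b^t_{-i}(h)\Big|\Big]\to0 .$$

*Proof.* Given $h$, the jittered run has the form (5) with maps $\Phi_t(\cdot+h)$. Apply (7) to it, using an independent jitter $h'$ of level $\tau$. The error is $C\tau+o(1)$, and the weights are
$$w'_{t,s}=n^{-1}\mathbb E_{h'}\operatorname{Tr}\big(\Sigma\,\partial_sb^t(h+h')\big).$$
By (12), $w'_{t,s}$ is a $C/(\tau\sqrt n)$-Lipschitz function of $G$ on $\Omega$. It therefore concentrates around its mean over $G$, which is the weight $w_{t,s}$ at level $\sqrt{\sigma^2+\tau^2}$.

By (12) again, the weight at level $\sigma$ has the form $N(\sigma)/\sigma$, where $N$ is $C$-Lipschitz and $N(0)=0$. So the weights at the two levels differ by at most $C\tau/\sigma$. Let $n\to\infty$ and then $\tau\to0$. ∎

### B.2 Proof of Theorem 3.6

In this proof, quantities without an argument belong to the jittered run. Constants may depend on $(T,\kappa,\delta,\sigma)$. We write $Y\approx Y'$ if $\mathbb E[1_\Omega|Y-Y'|]\to0$.

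Define
$$e^s=g^s-m_s(b),\qquad \hat\xi^s=\gamma^s-m_s(b)=e^s+h_s,$$
and define $\hat\xi_{-S}$ likewise. The vector $\hat\xi$ is a deterministic Lipschitz function of $\gamma$. Conversely, induction shows that $b^{t+1}=\beta^{t+1}(\hat\xi^1,\dots,\hat\xi^t)$. It therefore suffices to compare $\hat\xi$ with $\xi$.

Let $d$ be the bounded-Lipschitz distance between laws. We prove by induction on $t$ that
$$d\big((\hat\xi^s)_{s<t},(\xi^s)_{s<t}\big)\to0\qquad\text{and}\qquad w_{s,r}\approx\bar w_{s,r}\quad(r<s\le t). \tag{15}$$
The case $t=1$ is empty. Assume (15) at $t$. From now on, $\hat\xi$ and $\xi$ have $t$ blocks.

Call a sequence of deterministic maps $\varphi:\mathbb R^{pt}\to\mathbb R^p$ *regular* if $\|\varphi(0)\|$ and the Lipschitz constant stay bounded, and
$$\|\nabla\varphi(v)-\nabla\varphi(v')\|_{\rm F}\le C\sqrt n\,\|v-v'\|.$$
Write $\nabla_s\varphi$ for the Jacobian with respect to block $s$.

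**Step 1: the scalar recursion.** Let $a_i^s=x_i^\top b^s_{-i}$. By Lemma B.1 and (15), for $s\le t$,
$$\frac1n\sum_i\Big|x_i^\top b^s-a_i^s-\sum_{r<s}\bar w_{s,r}f_i^r\Big|\approx0 .$$
This is the recursion that defines $\bar f$, up to a vanishing error. Since $\Psi$ is Lipschitz and bounded, induction on $s$ gives
$$\frac1n\sum_i\big|f_i^s-\bar f_i^s(a_i;y_i)\big|^2\approx0. \tag{16}$$

By (11), the family $1_{\Omega_S}(b^s_{-S})_{s\le t}$ is stable. Apply Lemma A.3 to the products $\bar f_i^s\bar f_i^r$. With (16), it gives $n^{-1}\sum_if_i^sf_i^r\approx F(\hat\xi^1,\dots,\hat\xi^{t-1})$, where $F$ is bounded and Lipschitz and $\mathbb EF(\xi^1,\dots,\xi^{t-1})=\Lambda_{s,r}$.

The covariance of $\xi$ has operator norm $O(1/n)$, so $F$ has variance $O(1/n)$ under the law of $\xi$. Testing (15) against $|F-\Lambda_{s,r}|$ yields
$$\frac1n\sum_if_i^sf_i^r\approx\Lambda_{s,r}\qquad(r,s\le t). \tag{17}$$

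Moreover, every stable family $U_{-S}$ in $\mathbb R^p$ satisfies
$$\frac1n\sum_if_i^s\,x_i^\top U_{-i}\approx\langle m_s(b),U\rangle\qquad(s\le t). \tag{18}$$
To prove this, first replace $f_i^s$ by $\bar f_i^s(a_i;y_i)$, using (16) and Cauchy–Schwarz. Next clip $x_i^\top U_{-i}$ on the left, and $x^\top U$ on the right, to $[-H,H]$. Their second moments are bounded, so this costs $C/H$ in $L^1$. Apply Lemma A.3 to the resulting bounded Lipschitz functions, and let $H\to\infty$.

**Step 2: the response of $\hat\xi$.** We claim that, for regular $\varphi$, deterministic $M$ of bounded operator norm, and $r\le t$,
$$\frac1n\mathbb E_G\operatorname{Tr}\big(M\,\partial_r[\varphi(\hat\xi)]\big)\approx\frac1n\mathbb E_G\operatorname{Tr}\big(M\,\nabla_r\varphi(\hat\xi)\big). \tag{19}$$
We have $\partial_r\hat\xi^s=1_{r=s}I_p+\partial_re^s$. By the chain rule, it suffices to show for each $s\le t$ that
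$$N:=\frac1n\mathbb E_G\operatorname{Tr}\big(A(\hat\xi)\,\partial_re^s\big)\approx0,\qquad\text{where }A=M\nabla_s\varphi .$$

Fix $\epsilon\in(0,1)$ and write $G=\sqrt{1-\epsilon^2}\,G'+\epsilon G''$, with $G'$ and $G''$ independent and standard Gaussian. Let $h'=\sigma\sqrt{1-\epsilon^2}\,G'/\sqrt n$.

On $\Omega$ we have $\|\partial_re^s\|_{\rm F}\le C\sqrt n$. By regularity, replacing $A(\hat\xi(h))$ by $A(\hat\xi(h'))$ changes $N$ by at most $C\epsilon$. The new matrix does not depend on $G''$. Integration by parts in $G''_r$ gives, on $\Omega$,
$$|N|\le C\epsilon+\frac{\mathbb E_{G',G''}|\langle U,e^s\rangle|}{\sigma\epsilon},\qquad\text{where }U_{-S}=1_{\Omega_S}\frac{A(\hat\xi_{-S}(h'))^\top G''_r}{\sqrt n}. \tag{20}$$

The family $U_{-S}$ is stable, by regularity and (11). On $\Omega$,
$$\mathbb E_{G''}|x_i^\top(U-U_{-i})|^2=\frac1n\big\|\big(A(\hat\xi(h'))-A(\hat\xi_{-i}(h'))\big)x_i\big\|^2 .$$
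By Lemma A.2, applied conditionally on $h'$, the average of this quantity over $i$ is $\approx0$. Together with (18), this gives
$$\langle U,g^s\rangle=\frac1n\sum_if_i^s\,x_i^\top U\approx\frac1n\sum_if_i^s\,x_i^\top U_{-i}\approx\langle U,m_s(b)\rangle .$$
Thus $\langle U,e^s\rangle\approx0$. Letting $n\to\infty$ and then $\epsilon\to0$ in (20) proves (19).

**Step 3: a Gaussian integration-by-parts identity for $\hat\xi$.** Let $\varphi$ be regular and $V=\varphi(\hat\xi)$. Then $V$ is a deterministic Lipschitz function of $\gamma^1,\dots,\gamma^t$. It is therefore the $(t+1)$-th jittered iterate of another scheme satisfying Assumption 3.2, with the same first $t$ iterates. Its weights are
$$w_r(V)=n^{-1}\mathbb E_G\operatorname{Tr}(\Sigma\,\partial_rV).$$
By Lemma B.1, (17) and (18),
$$\langle g^s,V\rangle\approx\frac1n\sum_if_i^s\Big(x_i^\top V_{-i}+\sum_{r\le t}w_r(V)f_i^r\Big)\approx\langle m_s(b),V\rangle+\sum_{r\le t}\Lambda_{s,r}w_r(V).$$
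Also, (12) gives $\mathbb E_G\langle h_s,V\rangle=(\sigma^2/n)\,\mathbb E_G\operatorname{Tr}(\partial_sV)$ on $\Omega$.

Add these two relations, and apply (19) with $M=\Sigma$ and $M=I_p$. Setting $\hat\xi=0$ outside $\Omega$, we obtain
$$\mathbb E\langle\hat\xi^s,\varphi(\hat\xi)\rangle=\sum_{r\le t}\mathbb E\operatorname{Tr}\Big(\frac{\Lambda_{s,r}\Sigma+\sigma^21_{s=r}I_p}{n}\,\nabla_r\varphi(\hat\xi)\Big)+o(1). \tag{21}$$

**Step 4: convergence in law.** By the regularization result of Lasry and Lions, it suffices to compare $\mathbb EF(\hat\xi)$ and $\mathbb EF(\xi)$ along any sequence of bounded 1-Lipschitz functions $F$ with uniformly Lipschitz gradients.

Take $\xi$ independent of $\hat\xi$, and let $\Gamma$ be its covariance. For $\theta\in(0,1)$, set
$$\varphi^\theta(v)=\mathbb E\nabla F\big(\sqrt\theta\,v+\sqrt{1-\theta}\,\xi\big).$$
Differentiating $\mathbb EF(\sqrt\theta\,\hat\xi+\sqrt{1-\theta}\,\xi)$ and integrating by parts in $\xi$ gives
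$$\mathbb EF(\hat\xi)-\mathbb EF(\xi)=\int_0^1\frac1{2\sqrt\theta}\,\mathbb E\Big[\langle\hat\xi,\varphi^\theta(\hat\xi)\rangle-\operatorname{Tr}\big(\Gamma\,\nabla\varphi^\theta(\hat\xi)\big)\Big]d\theta .$$

Since $\Gamma\succeq\sigma^2I/n$, Lemma A.4 shows that each block of $\varphi^\theta$ is regular for fixed $\theta$. By (21), the expectation inside the integral tends to zero. It is bounded uniformly in $n$ and $\theta$, because $\mathbb E\|\hat\xi\|$ and $\operatorname{Tr}\Gamma$ are bounded. Dominated convergence gives $d(\hat\xi,\xi)\to0$.

**Step 5: the next weights.** Let $\varphi$ be the Gaussian smoothing of $\beta^{t+1}$ at scale $\epsilon/\sqrt n$. It is regular by Lemma A.4, and uniformly within $C\epsilon$ of $\beta^{t+1}$. Set $\Theta=n^{-1}\operatorname{Tr}(\Sigma\nabla_s\varphi)$.

By (12), and because $\xi$ contains an independent summand distributed as $h$,
$$|w_{t+1,s}-w_s(\varphi(\hat\xi))|\le C\epsilon\ \text{ on }\Omega,\qquad |\bar w_{t+1,s}-\mathbb E\Theta(\xi)|\le C\epsilon .$$
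For fixed $\epsilon$, the function $\Theta$ is bounded and Lipschitz. By (19), Step 4 and Gaussian concentration,
$$w_s(\varphi(\hat\xi))\approx\mathbb E_G\Theta(\hat\xi)\approx\mathbb E\Theta(\xi).$$
Letting $\epsilon\to0$ proves (15) at $t+1$.

**Conclusion.** By Kantorovich duality for the metric $\min\{1,\|v-v'\|\}$, there is a coupling with $\|\hat\xi-\xi\|\to^P0$. The iterates and gradients of the two processes are the same Lipschitz functions of $\hat\xi$ and $\xi$ respectively. This proves the first claim. The second follows from (6), the bound $\|h\|\le C\sigma+o_P(1)$, and Gaussian concentration of $R(\beta^t)$. ∎

### B.3 Proof of Theorem 3.7

**Step 1: the weights $\mathsf W$.** In Steps 1 and 2, $\sigma$ is fixed and all Jacobians belong to the jittered run.

Given the data, the argument of each $\phi_s$ has a density, so $\phi_s$ is almost surely differentiable there. With the chain rule quoted in Appendix A.1, this gives $J_{t,s}=\partial_sb^t(h)$ almost surely.

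Apply the second-order Stein inequality to the vector field
$$G_s\mapsto\Sigma\big(b^t(h)-b^t\big)/(\sigma\sqrt n).$$
On $\Omega$, it gives $\mathbb E_G(\hat w_{t,s}-\mathsf W_{t,s})^2\le C/n$. By (14), $\mathsf W-w\to^P0$.

**Step 2: the weights $\mathsf K^{-1}\mathsf A$.** Define $J^i_{t,s}$ by deleting row $i$ of $X$ from each $P_r$, keeping the same $D_r$ and $\tilde D_r$. Telescoping the products gives
$$J_{t,s}=J^i_{t,s}-\frac1n\sum_{s<r<t}\alpha_{r,i}(D_r)_{ii}\,J_{t,r}\,x_ix_i^\top J^i_{r,s}. \tag{22}$$
Introduce the $T\times T$ matrices
$$M_i=\Big(\frac{x_i^\top J_{t,s}x_i}n\Big)_{t,s},\quad N_i=\Big(\frac{x_i^\top J^i_{t,s}x_i}n\Big)_{t,s},\quad d_i=\operatorname{diag}\big((D_t)_{ii}\big)_t,\quad c_i=\operatorname{diag}(\alpha_{t,i})_t .$$
By (22), $M_i=(I_T-M_ic_id_i)N_i$. By definition, $\mathsf A=\sum_id_iM_i$ and $\mathsf K=\sum_id_i(I_T-M_ic_id_i)$. Hence
$$\mathsf A-\mathsf K\mathsf W=\sum_id_i(I_T-M_ic_id_i)(N_i-\mathsf W).$$

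By (10), $J^i_{t,s}$ is a function of the other observations and of $h+u_i(h)$. Its norm is bounded on $\Omega_{\{i\}}$. By (22), $|\operatorname{Tr}(\Sigma(J_{t,s}-J^i_{t,s}))|\le C$ on $\Omega$. Lemma A.1 therefore gives $\mathbb E[1_\Omega\|N_i-\mathsf W\|]\to0$, uniformly in $i$. Thus $\mathsf A-\mathsf K\mathsf W=o_P(n)$.

The matrix $\mathsf K/n$ is lower triangular, with bounded entries on $\Omega$. With probability tending to one, the average absolute residual is at most a constant, so half of the residuals lie in a fixed compact interval. Since $\psi'$ is continuous and positive, the diagonal entries $\operatorname{Tr}(D_t)/n$ are then bounded below. Hence $\|n\mathsf K^{-1}\|\le C$ with probability tending to one, for a constant independent of $\sigma\in[0,1]$. We conclude that $\mathsf K^{-1}\mathsf A-w\to^P0$.

**Step 3: the squared risk.** Let $\ell(a,y)=a^2-2ay$ and $a_i=x_i^\top b^t_{-i}$. For this loss,
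$$R(b)=\|\Sigma^{1/2}(b-b^*)\|^2-\|\Sigma^{1/2}b^*\|^2.$$
Let $\ell_H$ be obtained by clipping both arguments to $[-H,H]$. Then
$$|\ell-\ell_H|(a,y)\le\frac{a^4}{H^2}+\frac{2a^2|y|}{H}+2|a|(|y|-H)_+ .$$
By Assumption 3.4, the mean of this bound at $a=x^\top b$ tends to zero as $H\to\infty$, uniformly in $n$ and over bounded $b$. Lemma A.3, applied to $\ell_H$, thus gives $n^{-1}\sum_i\ell(a_i,y_i)=R(b^t)+o_P(1)$.

A finite first moment implies $\|\varepsilon\|^2/n^2\to^P0$. Conditioning on $\varepsilon$ then shows that $\varepsilon^\top Xb^*/n\to^P0$. Therefore
$$\|y\|^2/n=\|\Sigma^{1/2}b^*\|^2+\|\varepsilon\|^2/n+o_P(1),$$
and so
$$\frac1n\sum_i(y_i-a_i)^2=r_t+o_P(1). \tag{23}$$
This step does not use (4).

**Proof of (i).** For either set of weights, write the corrected fitted value as $a_i+e_i$. By (11) and Steps 1–2, $\max_i|e_i|\le C$ with probability tending to one. By (7), $n^{-1}\sum_i|e_i|$ tends to zero in probability as $n\to\infty$ and then $\sigma\to0$.

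The estimator differs from the left side of (23) by at most $n^{-1}\sum_i|e_i|Z_i$, where $Z_i=C+2|a_i|+2|y_i|$. The variables $1_\Omega Z_i$ are uniformly integrable. Splitting the sum according to whether $Z_i>H$, and letting $H\to\infty$ last, proves (i).

**Proof of (ii).** Each entry of $\mathsf W$, $\mathsf A/n$ and $\mathsf K/n$ is a sum of normalized traces of products of matrices that are bounded on $\Omega$. Changing one factor by a matrix $B$ changes such a trace by at most $C\|B\|_{\rm F}/\sqrt n$. By (9) and the bound on $n\mathsf K^{-1}$, the original and jittered weights agree in the double limit. The proof of (i) therefore applies to the original weights.

**Proof of (iii).** For the pseudo-Huber loss, $\psi'$ is Lipschitz. So the terms in (9) involving $D_s$ are $O(\sigma^2)$. This settles the first case.

In the second case, consider an index $i$ that belongs only to batch $s$. Then $\bar f_i^r=0$ for $r\ne s$, and
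$$\bar f_i^s=\alpha_{s,i}\,\psi\big(\varepsilon+x^\top(b^*-\beta^s)\big).$$
The noise is not constant, so $\inf_a\mathbb E\psi(\varepsilon+a)^2>0$. These indices alone give $\Lambda\succeq cI_T$, with $c>0$ independent of $\sigma$. Hence, given the previous blocks, $\xi^s$ has covariance at least $cc_0I_p/n$.

Fix $\epsilon>0$. Each coordinate of $\beta^s+m_s(\beta)+\xi^s$ is within $2\epsilon/\sqrt n$ of a kink of $\phi_s$ with probability at most $C\epsilon$. Let $v^s(\zeta)=b^s(\zeta)+\gamma^s(\zeta)$ be the argument of $\phi_s$. By Theorem 3.6, the expected number of coordinates of $v^s(h)$ within $\epsilon/\sqrt n$ of a kink is at most $(C\epsilon+o(1))n$.

At any other coordinate, $\tilde D_s(h)$ and $\tilde D_s$ can differ only if $|v_j^s(h)-v_j^s(0)|>\epsilon/\sqrt n$. Therefore
$$\limsup_n\frac1n\mathbb E\big[1_\Omega\|\tilde D_s(h)-\tilde D_s\|_{\rm F}^2\big]\le C\epsilon+C\sigma^2/\epsilon^2 .$$
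Taking $\epsilon=\sqrt\sigma$ proves (9). ∎

### B.4 Proof of Theorem 3.8

Take matrices that violate (4), symmetrize them, and split them into positive and negative parts. Along a subsequence, this gives $c_1>0$ and matrices $0\preceq A\preceq I_p$ such that
$$\mathbb E|q_i-\bar q|\ge c_1,\qquad\text{where } q_i=x_i^\top Ax_i/n,\quad \bar q=\operatorname{Tr}(\Sigma A)/n .$$
The fourth-moment assumption bounds $\mathbb Eq_i^2$. On $\Omega$, $0\le q_i\le\kappa$.

**Proof of (i).** Take $b^*=0$, full batches, $\eta_t=1$ and $\phi_t(v)=Av$. Let $\psi(u)=u(1+u^2/H^2)^{-1/2}$ be the pseudo-Huber derivative with scale $H\ge1$. Set $\alpha=\psi(1)$, so that $1/2\le\alpha^2\le1$. With $a_i=x_i^\top b^2_{-i}$,
$$\hat r_2=\hat r_2^\sigma=\frac1n\sum_i\big(y_i-a_i-\alpha(q_i-\bar q)y_i\big)^2 .$$

Both cross terms in the expansion vanish in probability. First, $n^{-1}\sum_i(q_i-\bar q)\to^P0$. Second, given $X\in\Omega$,
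$$\frac1n\sum_i(q_i-\bar q)y_ia_i=\frac\alpha{n^2}\sum_{i\ne j}(q_i-\bar q)\,y_iy_j\,x_i^\top Ax_j$$
has mean zero and variance at most $C\|XAX^\top\|_{\rm F}^2/n^4\le C/n$. By (23),
$$\hat r_2-r_2=\frac{\alpha^2}n\sum_i(q_i-\bar q)^2+o_P(1)\ge\frac{c_1^2}2+o_P(1).$$

The estimators $\tilde r_2$ and $\tilde r_2^\sigma$ replace $\bar q$ by $\tilde q=\sum_i(D_2)_{ii}q_i/\operatorname{Tr}D_2$, with $D_2$ taken from the corresponding run. Since $0\le1-\psi'(u)\le3u^2/(2H^2)$, for large $H$ we have
$$|\tilde q-\bar q|\le C(\kappa)/H^2+o_P(1).$$
On $\Omega$, the estimator is a $C(\kappa)$-Lipschitz function of this bounded weight. Taking $H$ large proves (i) with $c=c_1^2/4$.

**Proof of (ii).** Let $[z]$ denote clipping to $[-H,H]$. Consider the scheme
$$b^1=0,\qquad f_i^1=y_i,\qquad b^2=Ag^1,\qquad f_i^2=[x_i^\top b^2].$$
Set $s_0=\operatorname{Tr}(A\Sigma A\Sigma)/n$.

In the original run, $z_i:=x_i^\top b^2=a_i+q_iy_i$, where $a_i=x_i^\top b^2_{-i}$. We have $\mathbb Ea_i^2=s_0+o(1)$ and $\mathbb Ea_i^4\le C$, and $y_i$ is independent of $(a_i,X)$. Since $z[z]\ge z^2-z^4/H^2$,
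$$\mathbb E\big[1_\Omega\langle g^2,b^2\rangle\big]=\mathbb E\big[1_\Omega z_1[z_1]\big]\ge s_0+\bar q^2+c_1^2-C/H^2-o(1).$$

In the mean-field process, $m_1=0$, $\beta^2=A\xi^1$ and $\bar w_{2,1}=\bar q$. Let $z=x^\top\beta^2+\bar qy$. Then
$$\mathbb E\langle m_2(\beta)+\xi^2,\beta^2\rangle=\mathbb E\big[[z]\,x^\top\beta^2\big]+\Lambda_{2,1}\bar q=\mathbb E\big[z[z]\big]\le s_0+\bar q^2+C\sigma^2 .$$

Both inner products have bounded second moments, the first after restriction to $\Omega$. If the coupling existed, their expectations would differ by at most $C(H,\kappa)\sigma+o(1)$. Choosing $H$ large and then $\sigma$ small contradicts the last two displays. ∎
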